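\documentclass[11pt,leqno,twoside]{amsart}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\td}{\mathrm{td}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
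\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}

\title[Hodge index theorem for finite quotients: a short proof]{A short proof of the Hodge index theorem for finite quotient spaces of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Let a finite group $G$ act on a pure-dimensional complex projective variety $X$. Aligholi proved the Brasselet--Sch\"urmann--Yokura equality $L_*(X/G)=IT_{1*}(X/G)$ under either of two hypotheses on the action, and Tan has since proved the equality for all compact pure-dimensional varieties. We give a short proof of both results. By induction on the dimension, the problem reduces to the vanishing of an invariant of a generically defined variation of Hodge structure. A one-parameter deformation shows that twisting by a local system with finite monodromy multiplies this invariant by the rank. The local index theorem, averaged over unitary characters, shows that for suitable twists the invariant is negligible compared with the rank. Hence it vanishes. We use no equivariant $K$-theory and compute no boundary terms.
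\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following class version of the Hodge index theorem appears in \cite[Remark~5.4]{BSY}.

\begin{conjecture}\label{BSY}
Every compact complex algebraic variety $X$ of pure dimension satisfies
\[
L_*(X)=IT_{1*}(X)\in H_*(X,\Q).
\]
\end{conjecture}

On the right, $IT_{1*}(X)=MHT_{1*}(IC'^H_X)$, where $IC'^H_X=IC^H_X[-\dim X]$ is the shifted intersection Hodge module. For a mixed Hodge module $M$ one puts
\[
MHC_y(M)=\sum_p[\gr^F_{-p}\DR(M)](-y)^p\in G_0(X)[y^{\pm1}],
\qquad MHT_{1*}=\Psi_2\circ\td_*\circ MHC_1,
\]
with $\td_*$ the Todd class transformation and $\Psi_2$ multiplication by $2^{-a}$ on $H_{2a}$. On the left is the Goresky--MacPherson class \cite{GM}. It is the value on $IC_X$ of the Cappell--Shaneson transformation $L_*$ for self-dual complexes \cite{CS}. Fern\'andez de Bobadilla, Pallar\'es and Saito \cite{FPS} used polarizations to define a transformation $\Pol$ from Hodge modules to cobordism classes of self-dual complexes. The conjecture then says that
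\[
\delta:=L_*\circ\Pol-MHT_{1*}:K_0(\MHM(X))\longrightarrow H_*(X,\Q)
\]
vanishes on $IC'^H_X$.

Earlier cases include finite quotients of projective manifolds \cite{CMSS}, rational homology manifolds \cite{FP,FPS}, and toric varieties and threefolds \cite{AMS}. For quotients of singular varieties, Aligholi obtained the following.

\begin{theorem}[{\cite[Thms.~1.7 and 1.8]{A}}]\label{quotient}
Let $X$ be a complex projective variety of pure dimension with an algebraic action of a finite group $G$. Conjecture~\ref{BSY} is true for $X/G$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ satisfies the equivariant $K$-theoretical Hodge index conjecture \cite[Conj.~1.6]{A}.
\item For all $g\in G$, the inclusion $X^g\hookrightarrow X$ is $\langle g\rangle$-nicely normally nonsingular in the sense of \cite{A}, and $X^g$ satisfies Conjecture~\ref{BSY}.
\end{enumerate}
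\end{theorem}

The proof in \cite{A} localizes both classes to the fixed point sets, in equivariant analytic $K$-homology and in equivariant $G$-theory. Tan subsequently proved a general statement, which makes both hypotheses unnecessary.

\begin{theorem}[{\cite[Thm.~A]{T}}]\label{main}
The transformation $\delta$ vanishes for every compact complex algebraic variety.
\end{theorem}

Tan reduces to a variation of Hodge structure $V$ on the complement of a normal crossing divisor, and computes the contribution of every boundary stratum to each of the two classes. This takes about eighty pages, and uses root stacks, homotopy-coherent gluing of self-dual Rees deformations, and equivariant $K$-homology.

We give a short proof of Theorem~\ref{main}, and hence of Theorem~\ref{quotient}, which uses no result of \cite{A} or \cite{T}. After the same first reduction, we compute no boundary contribution. Instead we prove two statements.
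\begin{enumerate}
\item If $E$ is a local system with finite monodromy, then $\delta(V\otimes E)=\rk E\cdot\delta(V)$. The reason is that, over the generic point, a finite cover can be deformed to a trivial cover (Section~\ref{covers}).
\item For a suitable sequence of such local systems, $\delta(V\otimes E_m)/\rk E_m\to0$. The reason is that the signature twisted by a unitary character is given, on average over the characters, by a Chern--Weil integral (Section~\ref{mean}).
\end{enumerate}
Together they give $\delta(V)=0$. We say nothing about the $K$-theoretical conjectures of \cite{A} or about the individual localized classes studied there.

Several ingredients are borrowed. Induction on the support, evaluation on framed submanifolds and a Kodaira fibration all occur in \cite{T}; we use the last only to fix a sign. The cancellation in the proof of Theorem~\ref{nearby} is the one carried out for the Lefschetz operator in \cite{FPS}, and \cite[Thm.~3]{FPS2} contains a related formula for isolated hypersurface singularities. The signature theorem for indefinite flat bundles goes back to Atiyah, Lusztig and Meyer \cite{At1,L,Me}, and settles the case of an empty divisor \cite{AMS}. Our averaging argument adapts to such bundles Atiyah's $L^2$-index theorem \cite{At2}, in the finite volume setting of Cheeger and Gromov \cite{CG}.

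\section{Conventions and Notation}\label{conventions}

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{variations} Hodge modules are algebraic and have rational coefficients. A \emph{variation} is a polarized variation of rational Hodge structure on a smooth variety, with quasi-unipotent local monodromy at infinity. We view it as an object of $D^b\MHM$ whose underlying local system is in degree zero. The pure Hodge modules with irreducible strict support are the intermediate extensions of shifted variations \cite[Thm.~3.21]{Sa2}, and they generate $K_0(\MHM(X))$. A rational local system with finite monodromy is a variation of type $(0,0)$. Tate twists of real sheaves are trivialized by fixing $i=\sqrt{-1}$.

\item\label{pol} $\Omega_\R(X)$ is the cobordism group of real constructible complexes $K$ with a perfect symmetric or skew-symmetric pairing $S$ into the dualizing complex \cite[\S1.1]{FPS}. We have $[K,-S]=-[K,S]$, and $[K,S]=[I^\perp/I,S]$ if $K$ is perverse and $I\subset K$ is isotropic. By \cite[Thm.~3]{FPS} there is a homomorphism $\Pol:K_0(\MHM(X))\to\Omega_\R(X)$, commuting with proper pushforward, such that
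\[
\Pol(M)=\epsilon_w[K,S],\qquad \epsilon_w=(-1)^{w(w+1)/2},
\]
if $M$ is pure of weight $w$, with underlying real complex $K$ and polarization $S$. It takes $IC'^H_X$ to $IC_X$ with its canonical pairing. As $\epsilon_{w+2}=-\epsilon_w$, a Tate twist changes the sign of $\Pol$. It also changes the sign of $MHT_{1*}$.

\item\label{Lclass} For compact $X$, the transformation $L_*:\Omega_\R(X)\to H_{2*}(X,\Q)$ commutes with pushforward; see \cite{CS}, and \cite[\S3]{FPS2}, \cite[\S3.3]{AMS} for the signs. We need its definition only for $X$ smooth, of dimension $n$. Put $k=4n+4$. For $0\le q\le n$, a smooth map $\phi:X\times\Sph^k\to\Sph^{k+2n-2q}$ and $a\in H_{2*}(X,\CC)$, set
\[
\langle\phi,a\rangle=\langle\phi^*u,\,a\times[\Sph^k]\rangle,
\]
where $u$ is the orientation class of the target. By Serre's theorem on cohomotopy, finitely many of these functionals determine $a$. Choose a Whitney stratification adapted to $K$, and a point $s$ which is a regular value of $\phi$ on $\Sigma\times\Sph^k$ for every stratum $\Sigma$. We call $Z=\phi^{-1}(s)$ a \emph{transverse fiber}. It is a closed oriented $2q$-manifold with trivial normal bundle, and
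\begin{equation}\label{defL}
\langle\phi,L_*[K,S]\rangle=\pm\sign H^{q-n}(Z,K).
\end{equation}
The form on the right comes from $S:K\otimes K\to\R_X[2n]$ and evaluation on $[Z]$, and a skew form has signature zero. The sign depends only on $n$, $q$ and the parity of $S$.

\item\label{delta} It follows that $\delta$ commutes with pushforward by morphisms of compact varieties. If $X$ is smooth then $\delta(\Q^H_X)=0$, since both terms equal $L(TX)\cap[X]$. For a variation $V$ on an open subset $j:U\hookrightarrow X$ we abbreviate
\[
\bL(V)=L_*\Pol(j_*V),\qquad \bT(V)=MHT_{1*}(j_*V),\qquad \delta(V)=\bL(V)-\bT(V).
\]

\item\label{log} Let $X$ be smooth and projective, and let $D=X\setminus U$ be a simple normal crossing divisor. Write $\overline V$ for the Deligne extension with residue eigenvalues in $[0,1)$, and put $\xi_V=\sum_p(-1)^p[\gr^p_F\overline V]$. By \cite[\S3.11]{Sa2} (see \cite[Ex.~5.8]{S1}),
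\[
MHC_1(j_*V)=\xi_V\cdot\sum\nolimits_a[\Omega^a_X(\log D)].
\]
If $V$ has unipotent local monodromy and $E$ has finite monodromy, then $\overline{V\otimes E}=\overline V\otimes\overline E$ as filtered bundles. Hence
\begin{equation}\label{Tproduct}
\bT(V\otimes E)=ch_{(2)}(\xi_V)\cap\bT(E),\qquad\text{where } ch_{(2)}=\sum\nolimits_a2^ach_a.
\end{equation}
\end{enumerate}

\section{Nearby cycles and finite covers}\label{covers}

In this section $X$ is a connected smooth projective variety of dimension $n$.

\subsection{Deformation invariance}
Let $t$ be the coordinate on $\CC$, and let $\psi_c:\MHM(X\times\CC)\to\MHM(X)$ be the exact nearby cycle functor of $t-c$.

\begin{theorem}\label{nearby}
If $M$ is a pure Hodge module with strict support $X\times\CC$, then $\delta(\psi_cM)$ does not depend on $c\in\CC$.
\end{theorem}

\begin{proof}
\emph{The Hirzebruch class.} Let $\iota_c^!$ be the Gysin map of the fiber $t=c$. Sch\"urmann's specialization formula (\cite{S2}, \cite[Prop.~3.3]{MSS}) reads
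\[
(1+y)MHC_y(\psi_cM)=-\iota_c^!MHC_y(M).
\]
Each $\iota_c^!$ is inverse to the pullback isomorphism $G_0(X)\to G_0(X\times\CC)$. So $MHT_{1*}(\psi_cM)$ is independent of $c$.

\emph{The cobordism class.} Let $M$ have weight $w+1$, real complex $K$ and polarization $S$. Let $K_c$ be the real complex of $\psi_cM$, with the perfect pairing $S_c$ induced by $S$. We recall from \cite[\S\S5.1--5.2]{Sa1} the following defining properties of a polarized Hodge module. The logarithm $N$ of the unipotent part of the monodromy is skew-adjoint for $S_c$. The weight filtration $W$ of $\psi_cM$ is the monodromy filtration of $N$ centered at $w$. The pairing $S_c(\cdot,N^l\cdot)$ polarizes the primitive part $P_l\subset\gr^W_{w+l}$.

The Lefschetz decomposition gives $[\psi_cM]=\sum_{l\ge0}\sum_{a=0}^l[P_l(a)]$. Since a Tate twist changes the sign of $\Pol$, we get $\Pol(\psi_cM)=\sum_a\Pol(P_{2a})$. On the other hand $W_{w-1}^\perp=W_w$, so $(K_c,S_c)$ is cobordant to the orthogonal sum $\gr^W_w=\bigoplus_aN^aP_{2a}$. Now $S_c(N^a\cdot,N^a\cdot)=(-1)^aS_c(\cdot,N^{2a}\cdot)$ and $\epsilon_{w+2a}=(-1)^a\epsilon_w$. Therefore
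\[
\Pol(\psi_cM)=\epsilon_w[K_c,S_c].
\]

\emph{The $L$-class.} It remains to show, for each $\phi$ as in \S\ref{conventions}\ref{Lclass}, that $\langle\phi,L_*[K_c,S_c]\rangle$ is locally constant in $c$. We may work near $c=0$. Take a Whitney stratification of $X\times\CC$, adapted to $K$, which satisfies Thom's condition for $t$ along $X\times\{0\}$ \cite{H}. Let $Z=\phi^{-1}(s)$ be transverse to the strata in $X\times\{0\}$ and to a stratification adapted to $K_0$. By Thom's condition and compactness, there are a ball $B$ around $s$ and a punctured disc $\Delta^*$ around $0$ such that $t$ is a stratified submersion over $\Delta^*$ and $(\phi,t)$ is a proper stratified submersion over $B\times\Delta^*$.

Thus $R(\phi,t)_*K$ has locally constant cohomology on $B\times\Delta^*$. For $c\in\Delta^*$ we have $K_c=K|_{t=c}[-1]$, and $Z$ is a transverse fiber for $K_c$. Let $\widetilde\Delta^*$ be the universal cover of $\Delta^*$, and lift $c$ to it. By proper base change, the restriction maps
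\[
H^*(Z,K_0)\longleftarrow H^*\bigl(\phi^{-1}(B)\times\widetilde\Delta^*,K[-1]\bigr)\longrightarrow H^*(Z,K_c)
\]
are isomorphisms. They identify the two forms, as both are given by cup product, $S$ and evaluation on $[Z]$. We conclude by \eqref{defL}.
\end{proof}

\subsection{Twists with finite monodromy}
Assume now that
\begin{equation}\label{induction}
\text{$\delta$ vanishes for all compact varieties of dimension less than $n$.}
\end{equation}
If a class in $K_0(\MHM(X))$ restricts to zero on a dense open subset, it is pushed forward from the complement, and so $\delta$ kills it. Hence $\delta(V)$ can be computed from any class which agrees with $V$ on some dense open subset.

\begin{corollary}\label{twist}
Assume \eqref{induction}. Let $V$ be a variation on a dense open subset $U\subset X$, and let $E$ be a rational local system on $U$ with finite monodromy. Then
\[
\delta(V\otimes E)=\rk E\cdot\delta(V).
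\]
\end{corollary}

\begin{proof}
By Artin's theorem, a rational representation of a finite group is a $\Q$-linear combination of permutation representations. So we may take $E=\pi_*\Q$, where $\pi:U'\to U$ is a connected finite \'etale cover of degree $\nu$. Let $P\in\CC(X)[x]$ be the minimal polynomial of a generator of $\CC(U')$ over $\CC(X)$, and put
\[
P_t=tP+(1-t)(x-1)(x-2)\cdots(x-\nu).
\]
This polynomial is monic, and its discriminant is nonzero for $t=0$ and $t=1$. So $P_t=0$ defines a finite \'etale cover of an open subset of $U\times\CC$ which meets both of these fibers. Let $\mathcal E$ be the direct image of $\Q$ under this cover, and let $M$ be the intermediate extension of $(V\otimes\mathcal E)[n+1]$ to $X\times\CC$. On a dense open subset of $X$ we have $\psi_0M=V^{\oplus\nu}[n]$ and $\psi_1M=(V\otimes E)[n]$. Apply Theorem~\ref{nearby}.
\end{proof}

\section{Averages of twisted $L$-classes}\label{mean}

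Let $X$ be as in Section~\ref{covers}, let $D=\bigcup D_\alpha$ be a simple normal crossing divisor, and put $U=X\setminus D$. We do not assume \eqref{induction}. We fix a free abelian quotient $\Gamma$ of $\pi_1(U)$ and suppose that
\begin{equation}\label{independent}
\text{at each point, the meridians of the $D_\alpha$ through it are linearly independent in $\Gamma$.}
\end{equation}
Let $\widehat\Gamma$ be the torus of unitary characters of $\Gamma$, with its Haar probability measure. We view characters as local systems on $U$, and call $\chi$ \emph{regular} if it is nontrivial on every meridian. The other characters lie in finitely many proper closed subgroups. The set of regular $\chi$ with $\chi^m=1$ is Galois stable, so their direct sum is the complexification of a rational local system $E_m$ with finite monodromy.

\begin{theorem}\label{limit}
There is a class $\ell\in H_{2*}(X,\CC)$ such that, for every variation $V$ on $U$ with unipotent local monodromy,
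\[
\lim_{m\to\infty}\frac{\bL(V\otimes E_m)}{\rk E_m}=ch_{(2)}(\xi_V)\cap\ell.
\]
\end{theorem}

For the proof, fix such a $V$. Fix also a fiber $Z=\phi^{-1}(s)$ of dimension $2q$, transverse to the strata of $(X,D)$, and put $Z^\circ=Z\cap(U\times\Sph^k)$.

\subsection{The Poincar\'e metric and the Hodge metric}
Choose a Hermitian metric $g_X$ on $X$, and norms on the $\mathcal O(D_\alpha)$ for which the canonical sections $1_\alpha$ satisfy $\rho_\alpha:=-\log\|1_\alpha\|^2>1$. Put
\[
g_U=g_X+\sum\nolimits_\alpha|\partial\log\rho_\alpha|^2 .
\]
In a small polydisc in which $D=\{z_1\cdots z_r=0\}$, this metric is quasi-isometric to
\begin{equation}\label{model}
\sum_{\alpha\le r}\frac{|dz_\alpha|^2}{|z_\alpha|^2\log^2|z_\alpha|}+\sum_{\alpha>r}|dz_\alpha|^2 .
\end{equation}
Give $Z^\circ$ the metric induced by $g_U$ and the round metric of $\Sph^k$. By transversality, $X\times\Sph^k$ has smooth coordinates of the form $(z_1,\dots,z_r,x,\phi)$ near each point of $Z$. The metric of $Z^\circ$ is then quasi-isometric to \eqref{model} with $|dx|^2$ as the second sum. So $U$ and $Z^\circ$ are complete and have finite volume. By completeness, \emph{Stokes' formula} $\int d\eta=0$ holds on them whenever $\eta$ and $d\eta$ are integrable \cite{G}.

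Let $\nabla$ be the flat connection on $V_\CC$, and let $J$ act by $(-1)^p$ on the Hodge component of type $(p,\cdot)$. The polarization gives a flat Hermitian form $Q$ such that $h=Q(\cdot,J\cdot)$ is the Hodge metric. Projecting $\nabla$ to the Hodge components gives a connection $\nabla^0$ which preserves $Q$ and $h$. It is the sum of the Chern connections of the $\gr^p_F$. Let $\lambda$ be the $L$-form of the Levi-Civita connection of $g_U$, and put
\[
\mu=\sum\nolimits_p(-1)^pch_{(2)}(\gr^p_F,h).
\]

\begin{lemma}\label{bounded}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The tensor $\nabla-\nabla^0$, the forms $\lambda$ and $\mu$, and the Chern forms of $(F^p,h)$ are bounded.
\item The $\Gamma$-cover $\widetilde Z$ of $Z^\circ$ and the bundle $(V_\CC,h,\nabla^0)$ on it have bounded geometry: the injectivity radius is positive, and the curvatures and all their covariant derivatives are bounded.
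\item The $L$-form of $Z^\circ$ differs from $\lambda|_{Z^\circ}$ by the differential of a bounded form. The same holds on $U$ for $ch(F^p,h)$ and $\sum_{p'\ge p}ch(\gr_F^{p'},h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use quasi-coordinates, as in \cite{Ko}. Cover $X$ by finitely many sufficiently small polydiscs as above. Around the point with $z_\alpha=e^{2\pi i(b_\alpha+iy_\alpha)}$ for $\alpha\le r$, substitute
\[
z_\alpha=e^{2\pi i(b_\alpha+y_\alpha v_\alpha)},\qquad|v_\alpha-i|<\tfrac12,
\]
and keep the other coordinates. By \eqref{independent}, these charts embed in the $\Gamma$-cover of $U$. Call a function \emph{tame} if it and each of its derivatives are bounded independently of the chart.

The $z_\alpha$ are tame, hence so is every smooth function on $X$. For $\alpha\le r$ we have $\rho_\alpha/y_\alpha=4\pi\operatorname{Im}v_\alpha+f_\alpha/y_\alpha$ with $f_\alpha$ smooth on the polydisc, so $\log(\rho_\alpha/y_\alpha)$ is tame. Thus the matrix of $g_U$ is tame, and so is its inverse by \eqref{model}.

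Horizontal holomorphic maps from a disc to the period domain are uniformly Lipschitz for the Poincar\'e metric \cite[Cor.~3.17]{Sch}. The period domain is homogeneous, so in each chart we can choose a flat frame in which the center is sent to a fixed base point. Shrink the charts by a fixed factor. The period maps then take values in a fixed compact set, and they are tame by the Cauchy estimates. Hence $h$, $h^{-1}$ and the Hodge projections are tame in these frames. This proves (1).

Passing to the coordinates $(v_1,\dots,v_r,x,\phi)$ preserves tameness, since it comes from a smooth change of coordinates on $X\times\Sph^k$ fixing $z_1,\dots,z_r$. In these coordinates $\widetilde Z$ is a coordinate subspace. This proves (2).

The Chern--Simons transgression between two tame connections is bounded. On $F^p$, apply this to the Chern connection and $\nabla^0$. On $T(U\times\Sph^k)|_{Z^\circ}$, take first the ambient Levi-Civita connection. Its $L$-form is $\lambda$, because the round sphere has zero Pontryagin forms. Take second the sum of the Levi-Civita connection of $Z^\circ$ and the flat connection defined by $d\phi$ on the normal bundle. This proves (3).
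\end{proof}

Smooth forms on $X$ are bounded for $g_U$. By Stokes' formula, a bounded closed form $\alpha$ on $U$ therefore defines a closed current on $X$. Its class $[\alpha]\in H^*(X,\CC)$ vanishes if $\alpha$ is the differential of a bounded form.

\begin{lemma}\label{classes}
$[\mu\wedge\lambda]=ch_{(2)}(\xi_V)\cup[\lambda]$.
\end{lemma}

\begin{proof}
We use two classical facts. First, restriction of smooth forms identifies $H^*(X,\CC)$ with the $L^2$-cohomology of $U$ for a metric of type \eqref{model}; see \cite{Z}, or the constant coefficient case of \cite{CKS2}. Second, for unipotent local monodromy, the Chern forms of $(F^p,h)$, viewed as currents, represent the Chern classes of $F^p\overline V$ \cite[Cor.~5.23]{CKS1}.

Let $\alpha$ and $\beta$ be bounded and closed. By the first fact, $\alpha=a+d\eta$ with $a$ smooth and closed on $X$ and $\eta\in L^2\subset L^1$. Stokes' formula gives $[\alpha\wedge\beta]=[a]\cup[\beta]$, and in particular $[\alpha]=[a]$. So $\alpha\mapsto[\alpha]$ is multiplicative. The second fact and Lemma~\ref{bounded}(3) now give $[\mu]=ch_{(2)}(\xi_V)$, and the lemma follows.
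\end{proof}

\subsection{The mean signature}
Let $\sigma(Z^\circ,V\otimes\chi)$ be the signature of the Hermitian form
\begin{equation}\label{form}
i^{q^2}\int_{Z^\circ}Q(\alpha\wedge\beta)\qquad\text{on }H^q_c(Z^\circ,V\otimes\chi).
\end{equation}
On forms with values in $V\otimes\chi$, consider the involution $\tau$ equal to $i^{a(a-1)+q}{*}\otimes J$ in degree $a$, and the operators
\[
\cD_\chi=d_\nabla+d_\nabla^*,\qquad \cD^0_\chi=d_{\nabla^0}+d_{\nabla^0}^*,
\]
with adjoints taken for $h$. They are essentially self-adjoint by completeness, and we use their closures. Both connections preserve $Q$, so in both cases $d^*=-\tau d\tau$, and the operators anticommute with $\tau$. We write $\ind$ for the trace of $\tau$ on the $L^2$-kernel.

\begin{lemma}\label{harmonic}
If $\chi$ is regular, then $\ind\cD_\chi=\sigma(Z^\circ,V\otimes\chi)$.
\end{lemma}

\begin{proof}
Let $\mathcal A^\bullet$ be the complex of sheaves on $Z$ of those $V\otimes\chi$-valued forms $\omega$ for which $\omega$ and $d_\nabla\omega$ are square-integrable locally on $Z$. These sheaves are fine, since smooth functions on $Z$ have bounded differential. On $Z^\circ$ they resolve $V\otimes\chi$. We claim that their stalks at the other points of $Z$ are acyclic.

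In a neighborhood with coordinates $(z_1,\dots,z_r,x)$, let $R_\theta$ rotate $z_1$ through the angle $\theta\in[0,2\pi]$, and lift it to $V\otimes\chi$ by parallel transport. It is an isometry of \eqref{model}, the vector field $\partial_\theta$ is bounded, and $\nabla-\nabla^0$ is bounded. So the $R_\theta^*$ are uniformly bounded on $L^2$, and $H=\int_0^{2\pi}\iota_{\partial_\theta}R_\theta^*\,d\theta$ is bounded. Cartan's formula gives
\[
d_\nabla H+Hd_\nabla=R_{2\pi}^*-1 .
\]
Here $R_{2\pi}^*$ is the monodromy of a meridian. It has a single eigenvalue, which is not $1$. Hence $(R_{2\pi}^*-1)^{-1}$ is a polynomial in $R_{2\pi}^*$, so it is bounded and commutes with $d_\nabla$. This proves the claim.

Thus $\mathcal A^\bullet$ resolves the extension by zero of $V\otimes\chi$, and $H^*_c(Z^\circ,V\otimes\chi)$ maps isomorphically to $L^2$-cohomology. The latter is then finite-dimensional, so it is isomorphic to $\ker\cD_\chi$. By Stokes' formula, \eqref{form} may be evaluated on harmonic representatives, where it equals $(\alpha,\tau\beta)_{L^2}$. Degrees other than $q$ do not contribute to the trace of $\tau$.
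\end{proof}

\begin{theorem}\label{average}
We have
\[
\int_{\widehat\Gamma}\sigma(Z^\circ,V\otimes\chi)\,d\chi=\int_{Z^\circ}\mu\wedge\lambda .
\]
\end{theorem}

\begin{proof}
Let $\widetilde\cD=d_{\nabla^0}+d_{\nabla^0}^*$ act on $V$-valued forms on $\widetilde Z$. This is the signature operator twisted by the unitary bundle $(V_\CC,h,\nabla^0)$, graded by $J$. Let $k_t$ be the kernel of $e^{-t\widetilde\cD^2}$. For a Dirac operator of bounded geometry, $k_t(z,z)$ is bounded for each $t>0$, and its asymptotic expansion as $t\to0$ is uniform in $z$ \cite[\S2]{R}. This applies by Lemma~\ref{bounded}(2). By the local index theorem \cite{ABP}, $\tr(\tau k_t(z,z))\,dz$ therefore converges uniformly to the top degree part of the product of $\mu$ and the $L$-form of $Z^\circ$. The volume is finite, so Lemma~\ref{bounded}(3) and Stokes' formula give
\begin{equation}\label{local}
\lim_{t\to0}\int_{Z^\circ}\tr(\tau k_t(z,z))\,dz=\int_{Z^\circ}\mu\wedge\lambda .
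\end{equation}

Fourier series along $\Gamma$ decompose $\widetilde\cD$ as the direct integral of the $\cD^0_\chi$. Fix $t>0$. Parseval's identity, applied to the kernel of $(1\pm\tau)e^{-t\widetilde\cD^2/2}$, gives
\begin{equation}\label{parseval}
\int_{\widehat\Gamma}\Tr\bigl((1\pm\tau)e^{-t(\cD^0_\chi)^2}\bigr)\,d\chi
=\int_{Z^\circ}\tr\bigl((1\pm\tau)k_t(z,z)\bigr)\,dz<\infty .
\end{equation}
So for almost every $\chi$ the operator $e^{-t(\cD^0_\chi)^2}$ is of trace class, and $\cD^0_\chi$ has compact resolvent. The difference $\cD_\chi-\cD^0_\chi$ is bounded by Lemma~\ref{bounded}(1), so it does not change the index. Lemma~\ref{harmonic} and the McKean--Singer formula now give, for almost every $\chi$,
\[
\sigma(Z^\circ,V\otimes\chi)=\ind\cD_\chi=\ind\cD^0_\chi=\Tr\bigl(\tau e^{-t(\cD^0_\chi)^2}\bigr).
\]
Integrate over $\widehat\Gamma$, and use \eqref{parseval} and \eqref{local}.
\end{proof}

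\begin{proof}[Proof of Theorem~\ref{limit}]
No meridian has eigenvalue $1$ on $V\otimes E_m$. In this situation the definitions of $L_*$ and $\Pol$ give
\[
\langle\phi,\bL(V\otimes E_m)\rangle=\sum_{\chi\text{ regular},\ \chi^m=1}\sigma(Z^\circ,V\otimes\chi);
\]
see Lemma~\ref{sign}, where the sign is checked.

The manifold $Z^\circ$ is the interior of a compact manifold with boundary. So \eqref{form} can be computed on a finite relative simplicial cochain complex, whose coboundary and cup product are polynomial in $\chi$ and $\bar\chi$. Hence $\sigma(Z^\circ,V\otimes\chi)$ is a bounded semialgebraic function of $\chi$, and in particular it is Riemann integrable. The proportion of regular characters among those with $\chi^m=1$ tends to $1$. By Theorem~\ref{average},
\[
\lim_{m\to\infty}\frac{\langle\phi,\bL(V\otimes E_m)\rangle}{\rk E_m}=\int_{Z^\circ}\mu\wedge\lambda .
\]
This holds for all fibers of $\phi$ near $Z$, and the left side does not depend on the fiber. Integrate it against a form which represents $u$ and is supported near $s$. The right side becomes $\langle\phi,[\mu\wedge\lambda]\cap[X]\rangle$. By Lemma~\ref{classes}, the theorem holds with $\ell=[\lambda]\cap[X]$.
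\end{proof}

\section{Vanishing of $\delta$ and the orbit space $X/G$}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $n=\dim X$. On a point, both terms of $\delta$ vanish in odd weight. In even weight $w$, the Hermitian extension of $\epsilon_wS$ has sign $(-1)^p$ on the component of type $(p,w-p)$, so the two terms agree. Now let $n\ge1$ and assume \eqref{induction}. It suffices to treat a pure Hodge module with irreducible strict support of dimension $n$. We make three reductions.

First, by Chow's lemma and resolution, there is a birational morphism from a smooth projective variety onto the support. Up to classes supported in smaller dimension, our module is the direct image of a shifted variation on an open subset of that variety. So we may assume that $X$ is connected, smooth and projective, and we must show that $\delta(V)=0$ for a variation $V$ on a dense open subset $U$.

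Second, the monodromy of $V$ is defined over $\Z[1/a]$ for some integer $a$. Let $U'\to U$ be the connected finite cover given by the kernel of its reduction modulo an odd prime not dividing $a$. A quasi-unipotent element of this kernel is unipotent, since a root of unity congruent to $1$ modulo an odd prime equals $1$. Extend the cover to a morphism $f:X'\to X$, where $X'$ is a smooth projective compactification with simple normal crossing boundary. By the projection formula and Corollary~\ref{twist},
\[
f_*\delta(f^*V)=\deg f\cdot\delta(V).
\]
So we may assume that $D=X\setminus U$ has simple normal crossings and that $V$ has unipotent local monodromy.

Third, choose very ample line bundles which span $NS(X)_\Q$, and add to $D$ the zero sets of $n+1$ general sections of each. This preserves $\delta(V)$ and the previous assumptions. We claim that \eqref{independent} now holds for $\Gamma=H_1(U,\Z)/\text{torsion}$. By the exact sequence of the pair $(X,U)$, a rational relation among the meridians has coefficients $b\cdot D_\alpha$ for some $b\in H_2(X,\Q)$. Suppose that it involves only components through a given point. Each chosen line bundle has an added divisor which misses that point. So $b$ is orthogonal to $NS(X)_\Q$, and the relation is trivial.

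By Corollary~\ref{twist}, $\delta(E_m)=\rk E_m\cdot\delta(\Q_X^H)=0$, that is, $\bT(E_m)=\bL(E_m)$. By the same corollary and \eqref{Tproduct},
\[
\delta(V)=\frac{\delta(V\otimes E_m)}{\rk E_m}
=\frac{\bL(V\otimes E_m)}{\rk E_m}-ch_{(2)}(\xi_V)\cap\frac{\bL(E_m)}{\rk E_m}
\]
for all large $m$. Apply Theorem~\ref{limit} to $V$ and to the constant variation. Both terms on the right tend to $ch_{(2)}(\xi_V)\cap\ell$, so $\delta(V)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotient}]
The quotient $X/G$ is a projective variety of pure dimension. By Theorem~\ref{main},
\[
L_*(X/G)-IT_{1*}(X/G)=\delta(IC'^H_{X/G})=0 .
\]
Neither (i) nor (ii) is needed.
\end{proof}

\section{Appendix: Comparison of signs}

We check on examples that the signs built into $L_*$ and $\Pol$ agree with the one in \eqref{form}.

\begin{lemma}\label{sign}
Let $X$ be smooth and projective of dimension $n$, and let $D$ be a simple normal crossing divisor. Let $V$ be a variation of weight $w$ on $j:X\setminus D\hookrightarrow X$ on which no meridian has eigenvalue $1$. For a transverse fiber $Z=\phi^{-1}(s)$ of dimension $2q$, we have
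\[
\langle\phi,\bL(V)\rangle=\sigma(Z^\circ,V),
\]
where $\sigma(Z^\circ,V)$ is the signature of the form \eqref{form} for the trivial character.
\end{lemma}

\begin{proof}
The hypothesis gives $j_!V=j_*V$. So $j_*V[n]$ is the intermediate extension, and it is pure of weight $w+n$. Its polarization extends that of $V$, up to a sign depending only on $n$ and $w$. Hence the form in \eqref{defL} is, up to such a universal sign depending also on $q$, the cup product form on $H^q_c(Z^\circ,V_\R)$. If $w+q$ is odd, this form is skew and both sides vanish. If $w+q$ is even, its Hermitian extension is \eqref{form} up to a universal sign. Thus
\[
\langle\phi,\bL(V)\rangle=\varepsilon\,\sigma(Z^\circ,V),
\]
where $\varepsilon=\pm1$ depends only on $n$, $q$ and $w$.

To find $\varepsilon$, take $D=\emptyset$. Theorem~\ref{average} with $\Gamma=0$, together with \eqref{Tproduct}, gives $\sigma(Z,V)=\langle\phi,\bT(V)\rangle$. So $\bL(V)=\varepsilon\bT(V)$ in degree $2n-2q$. It suffices to find one example with $\delta(V)=0$ and $\bT(V)\neq0$ in this degree. After a Tate twist we may assume that $w\in\{0,1\}$.

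If $w=0$, then $q$ is even. Take $V=\Q$ on $\PP^q\times(\PP^1)^{n-q}$.

If $w=1$, then $q$ is odd. Let $Y\to C$ be a smooth projective family of connected curves over a projective curve with $\sign(Y)\ne0$ \cite{At1}. Let $f:X'\to X$ be its product with $\PP^{q-1}\times(\PP^1)^{n-q}$, and put $V=R^1f_*\Q$. Then
\[
[V]=[\Q^H_X]+[\Q^H_X(-1)]-f_*[\Q^H_{X'}],
\]
so $\delta(V)=0$ and $\bT(V)=-f_*L_*(X')$ by \S\ref{conventions}\ref{pol} and \ref{delta}.

In the two cases, the pushforward of $\bT(V)$ to $(\PP^1)^{n-q}$ has top component $1$, respectively $-\sign(Y)$, times the fundamental class. Hence $\varepsilon=1$.
\end{proof}

\begin{thebibliography}{CMSS}

\bibitem[A]{A}
M.~Aligholi,
\emph{On the conjectural Hodge index theorem for finite quotient spaces of singular varieties},
preprint, 2026, arXiv:2610.09171.

\bibitem[AMS]{AMS}
M.~Aligholi, L.~Maxim, and J.~Sch\"urmann,
\emph{Around a class version of the Hodge index theorem for singular varieties},
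preprint, 2025, arXiv:2511.08780.

\bibitem[At1]{At1}
M.~F.~Atiyah,
\emph{The signature of fibre-bundles},
in \emph{Global Analysis (Papers in Honor of K.~Kodaira)}, Univ. Tokyo Press, 1969, pp.~73--84.

\bibitem[At2]{At2}
M.~F.~Atiyah,
\emph{Elliptic operators, discrete groups and von Neumann algebras},
Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem[ABP]{ABP}
M.~F.~Atiyah, R.~Bott, and V.~K.~Patodi,
\emph{On the heat equation and the index theorem},
Invent. Math. \textbf{19} (1973), 279--330.

\bibitem[BSY]{BSY}
J.-P.~Brasselet, J.~Sch\"urmann, and S.~Yokura,
\emph{Hirzebruch classes and motivic Chern classes for singular spaces},
J. Topol. Anal. \textbf{2} (2010), 1--55.

\bibitem[CMSS]{CMSS}
S.~E.~Cappell, L.~Maxim, J.~Sch\"urmann, and J.~L.~Shaneson,
\emph{Equivariant characteristic classes of singular complex algebraic varieties},
Comm. Pure Appl. Math. \textbf{65} (2012), 1722--1769.

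\bibitem[CS]{CS}
S.~E.~Cappell and J.~L.~Shaneson,
\emph{Stratifiable maps and topological invariants},
J. Amer. Math. Soc. \textbf{4} (1991), 521--551.

\bibitem[CKS1]{CKS1}
E.~Cattani, A.~Kaplan, and W.~Schmid,
\emph{Degeneration of Hodge structures},
Ann. of Math. (2) \textbf{123} (1986), 457--535.

\bibitem[CKS2]{CKS2}
E.~Cattani, A.~Kaplan, and W.~Schmid,
\emph{$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure},
Invent. Math. \textbf{87} (1987), 217--252.

\bibitem[CG]{CG}
J.~Cheeger and M.~Gromov,
\emph{On the characteristic numbers of complete manifolds of bounded curvature and finite volume},
in \emph{Differential Geometry and Complex Analysis}, Springer, 1985, pp.~115--154.

\bibitem[FP]{FP}
J.~Fern\'andez de Bobadilla and I.~Pallar\'es,
\emph{The Brasselet--Sch\"urmann--Yokura conjecture on $L$-classes of projective rational homology manifolds},
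Int. Math. Res. Not. (2024), no.~19, 13085--13105.

\bibitem[FPS]{FPS}
J.~Fern\'andez de Bobadilla, I.~Pallar\'es, and M.~Saito,
\emph{Hodge modules and cobordism classes},
J. Eur. Math. Soc. \textbf{27} (2025), 773--800.

\bibitem[FPS2]{FPS2}
J.~Fern\'andez de Bobadilla, I.~Pallar\'es, and M.~Saito,
\emph{Constant coefficient and intersection complex $L$-classes of projective varieties},
arXiv:2407.11769.

\bibitem[G]{G}
M.~P.~Gaffney,
\emph{A special Stokes's theorem for complete Riemannian manifolds},
Ann. of Math. (2) \textbf{60} (1954), 140--145.

\bibitem[GM]{GM}
M.~Goresky and R.~MacPherson,
\emph{Intersection homology theory},
Topology \textbf{19} (1980), 135--162.

\bibitem[H]{H}
H.~Hironaka,
\emph{Stratification and flatness},
in \emph{Real and Complex Singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977, pp.~199--265.

\bibitem[Ko]{Ko}
R.~Kobayashi,
\emph{K\"ahler--Einstein metric on an open algebraic manifold},
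Osaka J. Math. \textbf{21} (1984), 399--418.

\bibitem[L]{L}
G.~Lusztig,
\emph{Novikov's higher signature and families of elliptic operators},
J. Differential Geom. \textbf{7} (1972), 229--256.

\bibitem[MSS]{MSS}
L.~Maxim, M.~Saito, and J.~Sch\"urmann,
\emph{Hirzebruch--Milnor classes of complete intersections},
Adv. Math. \textbf{241} (2013), 220--245.

\bibitem[Me]{Me}
W.~Meyer,
\emph{Die Signatur von lokalen Koeffizientensystemen und Faserb\"undeln},
Bonner Math. Schriften, vol.~53, 1972.

\bibitem[R]{R}
J.~Roe,
\emph{An index theorem on open manifolds. I},
J. Differential Geom. \textbf{27} (1988), 87--113.

\bibitem[Sa1]{Sa1}
M.~Saito,
\emph{Modules de Hodge polarisables},
Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sa2]{Sa2}
M.~Saito,
\emph{Mixed Hodge modules},
Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sch]{Sch}
W.~Schmid,
\emph{Variation of Hodge structure: the singularities of the period mapping},
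Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[S1]{S1}
J.~Sch\"urmann,
\emph{Characteristic classes of mixed Hodge modules},
in \emph{Topology of Stratified Spaces}, Math. Sci. Res. Inst. Publ., vol.~58, Cambridge Univ. Press, 2011, pp.~419--470.

\bibitem[S2]{S2}
J.~Sch\"urmann,
\emph{Specialization of motivic Hodge--Chern classes},
preprint, 2009, arXiv:0909.3478.

\bibitem[T]{T}
S.~Tan,
\emph{Hirzebruch classes and $L$-classes of mixed Hodge modules},
preprint, 2026, arXiv:2612.22687.

\bibitem[Z]{Z}
S.~Zucker,
\emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric},
Ann. of Math. (2) \textbf{109} (1979), 415--476.

\end{thebibliography}
\end{document}
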